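\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\Sp}{\mathbf{S}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\sigma_{disc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}

\title[Eigenvalues of Schatten class perturbations]{On the possible eigenvalues of non-selfadjoint Schatten class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any selfadjoint operator whose spectrum is a compact interval, and any $p>0$, we determine all sequences which occur as its discrete spectrum after a perturbation of class $\Sp$. We prove the corresponding eigenvalue inequalities with their best constants.
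\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out exactly which eigenvalues a Schatten class perturbation of a selfadjoint operator can produce. Let $A$ be selfadjoint with $\sigma(A)=[a,b]$, $a<b$, let $B-A\in\Sp$, and write
\[
d(\lambda)=\dist(\lambda,[a,b]),\qquad d_0(\lambda)=\min(|\lambda-a|,|\lambda-b|).
\]
Demuth, Hansmann and Katriel \cite{DHK} proved that
\begin{equation}\label{eq:DHK}
\sum_{\lambda\in\sd(B)}\frac{d(\lambda)^\gamma}{|\lambda-a|^{\gamma/2}|\lambda-b|^{\gamma/2}}\le C\|B-A\|_p^p
\end{equation}
for $\gamma>\max(1+p,2p)$, and that the sum may diverge for $\gamma<1$. For $p\ge1$ this was superseded by Hansmann's sharp inequality \cite{H11}
\begin{equation}\label{eq:H}
\sum_{\lambda\in\sd(B)}d(\lambda)^p\le\|B-A\|_p^p .
\end{equation}
We obtain sharp inequalities in the remaining range $0<p<1$, together with a converse for all $p$.

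Our method does not use perturbation determinants to bound the eigenvalues. We pass to matrices, and then realize a suitable function of the eigenvalues in a larger space, where it can be estimated by the inequalities of Weyl and Bessel.

In Section \ref{sec:bounded} we treat bounded operators. Let $g$ be the Green function of $\mc\setminus[a,b]$ with pole at infinity, and let $\mu_n$ denote singular values. We prove that
\begin{equation}\label{eq:i1}
\sum_{\lambda\in\sd(B)}g(\lambda)\le2\sum_n\arsinh\sqrt{\frac{2\mu_n(B-A)}{b-a}} .
\end{equation}
Equality is possible for every sequence of singular values. In particular, the eigenvalues satisfy the Blaschke condition if $p\le\frac12$. For $\frac12\le p\le1$ we prove that
\begin{equation}\label{eq:i2}
\sum_{\lambda\in\sd(B)}w_p(\lambda)\le2^{1-p}\|B-A\|_p^p .
\end{equation}
Here $w_p$ is an explicit weight which equals $d^p$ on the real axis and lies between $p\,d\,d_0^{p-1}$ and $d\,d_0^{p-1}$ everywhere. The constant $2^{1-p}$ is optimal. As a by-product, (\ref{eq:DHK}) holds if and only if $\gamma\ge\max(1,2p)$.

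In Section \ref{sec:unbounded} we turn to unbounded operators. If $H_0\ge0$ is any selfadjoint operator, the analogue of (\ref{eq:i2}) holds with constant $1$. For $p=\frac12$ it reads
\[
\sum_{\lambda\in\sd(H_0+K)}|\Im\sqrt\lambda|\le\sum_n\sqrt{\mu_n(K)} .
\]

To our knowledge, the best earlier bounds for general $B-A\in\Sp$ with $p<1$ are (\ref{eq:DHK}) and its refinements in \cite[Section 4.2]{DHK13}, which rest on a theorem of Borichev, Golinskii and Kupin \cite{BGK}. For eigenvalues approaching an interior point of $[a,b]$ they give the summability of $d^{1+p+\eps}$, while (\ref{eq:H}) gives that of $d$. For real eigenvalues approaching an endpoint they give the summability of $d^{(1+p)/2+\eps}$, whereas the true exponent turns out to be $\max(p,\frac12)$. If $B$ is selfadjoint, then (\ref{eq:H}) holds for all $p>0$ \cite{H11}. Thus both the threshold $p=\frac12$ and the factor $2^{1-p}$ are non-selfadjoint effects. We do not consider spectra with gaps, for which we refer to \cite{H13} when $p>1$. If $A$ is not required to be selfadjoint, even a rank-one perturbation allows any rate of accumulation \cite{H26}.

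In Section \ref{sec:converse} we show that there are no further restrictions on the discrete spectrum. Put
\begin{equation}\label{eq:Phi}
\Phi_p=\begin{cases}g,&0<p\le\frac12,\\ d\,d_0^{p-1},&\frac12<p<1,\\ d^p,&p\ge1.\end{cases}
\end{equation}
For \emph{every} selfadjoint $A$ with $\sigma(A)=[a,b]$, a sequence $\{\lambda_n\}\subset\mc\setminus[a,b]$ is the discrete spectrum of some $B$ with $B-A\in\Sp$, multiplicities included, if and only if
\[
\sum_n\Phi_p(\lambda_n)<\infty .
\]
The closest earlier result in this direction is \cite[Proposition 1]{DHK}: each Blaschke sequence is contained in the spectrum of a rank-one perturbation of the free Jacobi operator.

\section{Preliminaries}

Hilbert spaces are complex and separable, and inner products are linear in the first argument. For a compact operator $K$ with singular values $\mu_1(K)\ge\mu_2(K)\ge\dots$ we put $\|K\|_p^p=\sum_n\mu_n(K)^p$, and $K\in\Sp$ means that this sum is finite. We recall \cite{McC} that
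\begin{equation}\label{eq:tri}
\|K+L\|_p^p\le\|K\|_p^p+\|L\|_p^p,\qquad0<p\le1 .
\end{equation}
We also use the following standard facts about matrices.
\begin{itemize}
\item[(a)] (Weyl \cite[Chapter II]{Bhatia}) The product of any $m$ eigenvalues of $T$ has modulus at most $\mu_1(T)\cdots\mu_m(T)$.
\item[(b)] (\cite[Chapter II]{Bhatia}) If $\{x_j\},\{y_j\}$ are nonnegative and nonincreasing, and $\sum_{j\le m}x_j\le\sum_{j\le m}y_j$ for all $m$, then $\sum x_j^\gamma\le\sum y_j^\gamma$ for $\gamma\ge1$.
\item[(c)] (Bhatia and Kittaneh \cite{BK}) $2\mu_j(XY^*)\le\mu_j(X^*X+Y^*Y)$.
\item[(d)] (Klein, see \cite{Carlen}) If $f$ is concave and differentiable on $(0,\infty)$ and $S,S'$ are positive definite, then $\tr f(S')\le\tr f(S)+\tr[f'(S)(S'-S)]$.
\end{itemize}

Let $\Delta$ be $[a,b]$ or $[0,\infty)$, let $A$ be selfadjoint with $\sigma(A)\subset\Delta$, and let $K$ be compact. The spectrum of $A+K$ outside $\Delta$ belongs to the discrete spectrum $\sd(A+K)$, the set of isolated eigenvalues of finite algebraic multiplicity; see \cite[Section 2]{DHK13}. Eigenvalues are always repeated according to this multiplicity. All our weights vanish on $\Delta$, so the next lemma reduces our estimates to matrices. The same reduction underlies \cite{H11}.

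\begin{lemma}\label{lem:red}
Let $\lambda_1,\dots,\lambda_n$ list finitely many eigenvalues of $A+K$ outside $\Delta$, with their multiplicities. There are $n\times n$ matrices $A_1=A_1^*$ and $K_1$ such that $\sigma(A_1)\subset\Delta$, $\mu_j(K_1)\le\mu_j(K)$ for all $j$, and $A_1+K_1$ has the eigenvalues $\lambda_1,\dots,\lambda_n$.
\end{lemma}

\begin{proof}
The sum of the corresponding root subspaces lies in the domain of $A$ and is invariant under $A+K$. Compress $A$ and $K$ to it.
\end{proof}

The Green function $g=g_{[a,b]}\ge0$ is given by
\[
\cosh g(\lambda)=\frac{|\lambda-a|+|\lambda-b|}{b-a}.
\]
If $[a,b]=[-1,1]$ and $\lambda=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|\ge1$, then $g(\lambda)=\log|\zeta|$. For $\frac12\le p\le1$ we define
\[
u_p(re^{i\theta})=r^p\sin\big(\min(p|\theta|,\tfrac\pi2)\big),\qquad r\ge0,\ |\theta|\le\pi,
\]
and
\[
w_p(\lambda)=\max\big(u_p(\lambda-a),\,u_p(b-\lambda)\big).
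\]
Thus $u_{1/2}(\lambda)=|\Im\sqrt\lambda|$ and $u_1(\lambda)=\dist(\lambda,[0,\infty))$. Moreover, $w_1=d$, and $w_p=d^p$ on the real axis. The following comparisons are proved in the appendix. The first is a variant of \cite[Lemma 4]{DHK}.

\begin{lemma}\label{lem:geo}
For $\lambda\notin[a,b]$ and $\frac12\le p\le1$,
\begin{gather}
\tanh\frac{g(\lambda)}2\le\frac{d(\lambda)}{|\lambda-a|^{1/2}|\lambda-b|^{1/2}}\le\tanh g(\lambda),\label{eq:geo1}\\
p\,d(\lambda)d_0(\lambda)^{p-1}\le w_p(\lambda)\le d(\lambda)d_0(\lambda)^{p-1}.\label{eq:geo2}
\end{gather}
\end{lemma}

\section{Some matrix inequalities}

In this section $A$ and $K$ are $n\times n$ matrices, $A=A^*$, and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $B=A+K$. The first proof combines the Halmos dilation of a contraction with a non-orthogonal version of the spectral correspondence for products of two reflections, familiar from quantum walks \cite{Sz}.

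\begin{lemma}\label{lem:green}
Let $\|A\|\le1$ and $g=g_{[-1,1]}$, and let $g(\lambda_1)\ge\dots\ge g(\lambda_n)$. Then
\begin{align}
\sum_{j=1}^ng(\lambda_j)&\le2\sum_{j=1}^n\arsinh\sqrt{\mu_j(K)},\label{eq:g1}\\
\sum_{j=1}^mg(\lambda_j)&\le\sum_{j=1}^m\sqrt{\mu_j(|K|+|K^*|)},\qquad1\le m\le n.\label{eq:g2}
\end{align}
\end{lemma}

\begin{proof}
Put $P=|K|$ and $Q=|K^*|$, and write $K=VP$ with $V$ unitary. On $(\mc^n)^4$ consider the selfadjoint unitary matrix
\[
\Sigma=\begin{pmatrix}A&(I-A^2)^{1/2}\\(I-A^2)^{1/2}&-A\end{pmatrix}\oplus\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
Define $X,Y:\mc^n\to(\mc^n)^4$ by $Xx=(x,0,P^{1/2}x,0)$ and $Yx=(x,0,0,P^{1/2}V^*x)$. Then
\[
Y^*X=I,\qquad Y^*\Sigma X=B,\qquad X^*X=I+P,\qquad Y^*Y=I+Q .
\]
Hence $\Pi=XY^*$ is an idempotent of rank $n$, and $J=2\Pi-I$ satisfies $J^2=I$ and $JX=X$. Let $T=J\Sigma$ and $Z=\frac12(T+T^{-1})$. We have $T^{-1}=\Sigma J=JTJ$, and therefore
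\[
ZX=\tfrac12(J+I)\Sigma X=XB .
\]

Let $\lambda=\frac12(\zeta+\zeta^{-1})$ with $|\zeta|>1$, and let $L$ be the root subspace of $T$ at $\zeta$. The root subspace at $\zeta^{-1}$ is then $JL$. Since $Z-\lambda=\frac12T^{-1}(T-\zeta)(T-\zeta^{-1})$, the root subspace of $Z$ at $\lambda$ is the direct sum of $L$ and $JL$. Its $J$-fixed vectors form the space $\{v+Jv:v\in L\}$, into which $X$ injects the root subspace of $B$ at $\lambda$. So the multiplicity of $\zeta$ for $T$ is at least that of $\lambda$ for $B$.

With respect to $\ran\Pi\oplus(\ran\Pi)^\perp$ we have $\Pi=\left(\begin{smallmatrix}I&N\\0&0\end{smallmatrix}\right)$. Put $\eta_j=\mu_j(N)$ for $j\le n$, so that $\mu_j(\Pi)^2=1+\eta_j^2$. By the singular value decomposition of $N$, the matrix $J$ is unitarily equivalent to the direct sum of $-I$ and the blocks $\left(\begin{smallmatrix}1&2\eta_j\\0&-1\end{smallmatrix}\right)$. These blocks have the singular values $\exp(\pm\arsinh\eta_j)$. As $T$ and $J$ have the same singular values, (a) gives
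\begin{equation}\label{eq:weyl}
\sum_{j=1}^mg(\lambda_j)\le\sum_{j=1}^m\arsinh\eta_j,\qquad1\le m\le n.
\end{equation}
From $t^2\le2\cosh t-2$ and (c) we obtain
\[
(\arsinh\eta_j)^2\le2\mu_j(\Pi)-2\le\mu_j(P+Q),
\]
which proves (\ref{eq:g2}).

The nonzero eigenvalues of $\Pi\Pi^*$ are those of $(I+P)(I+Q)$. Hence the $\eta_j^2$ are the eigenvalues of $P+(I+P)^{1/2}Q(I+P)^{1/2}$. For $\tau\ge1$ the matrix $E=(I+P)^{1/2}(I+\tau P)^{-1/2}$ is a positive contraction, so
\[
\prod_j(1+\tau\eta_j^2)=\det(I+\tau P)\det(I+\tau EQE)\le\prod_j(1+\tau\mu_j(K))^2 .
\]
We take logarithms, put $\tau=\sin^{-2}\theta$ and use the classical integral
\[
\arsinh\eta=\frac1\pi\int_0^{\pi/2}\log\Big(1+\frac{\eta^2}{\sin^2\theta}\Big)\,d\theta,\qquad\eta\ge0 .
\]
Together with (\ref{eq:weyl}) this yields (\ref{eq:g1}).
\end{proof}

Next we show that eigenvalues can be reflected in the real axis, or moved towards $\sigma(A)$, without increasing the size of the perturbation. We use a rank-one modification of Brauer's type \cite{Brauer}, in a basis adapted to $\|K\|_p$.

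\begin{lemma}\label{lem:move}
Let $0<p\le1$, and suppose that $|t-\lambda_j'|\le|t-\lambda_j|$ for all $t\in\sigma(A)$ and all $j$. Then there is a matrix $K'$ with $\|K'\|_p\le\|K\|_p$ such that $A+K'$ has the eigenvalues $\lambda_1',\dots,\lambda_n'$.
\end{lemma}

\begin{proof}
It suffices to move $\lambda_1$ and keep the other eigenvalues. For $\eps>0$ put $S=K^*K+\eps$ and $Q=S^{p/2-1}$. Choose an orthonormal basis $\{e_j\}$ such that, with $x_j=Q^{1/2}e_j$, we have $Bx_1=\lambda_1x_1$. Define
\[
K_\eps x_1=(\lambda_1'-A)x_1,\qquad K_\eps x_j=Kx_j\quad(j\ge2).
\]
In the basis $\{x_j\}$, the matrix of $A+K_\eps$ arises from that of $B$ by replacing the first column $(\lambda_1,0,\dots,0)^T$ by $(\lambda_1',0,\dots,0)^T$. So its eigenvalues are $\lambda_1',\lambda_2,\dots,\lambda_n$.

Since $Kx_1=(\lambda_1-A)x_1$, the spectral theorem gives $\|K_\eps x_1\|\le\|Kx_1\|$. Thus
\[
\tr[Q(K_\eps^*K_\eps-K^*K)]=\sum_j\big(\|K_\eps x_j\|^2-\|Kx_j\|^2\big)\le0 .
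\]
By (d) with $f(t)=t^{p/2}$ we get $\|K_\eps\|_p^p\le\tr(K_\eps^*K_\eps+\eps)^{p/2}\le\tr(K^*K+\eps)^{p/2}$. Any limit point $K'$ of $K_\eps$ as $\eps\to0$ has the required properties.
\end{proof}

The last lemma is proved by an energy estimate with auxiliary variables, of the kind used for equations with fractional damping.

\begin{lemma}\label{lem:half}
If $A\ge0$ and $\frac12\le p\le1$, then $\sum_ju_p(\lambda_j)\le\|K\|_p^p$.
\end{lemma}

\begin{proof}
By continuity in $p$ we may assume $\frac12<p<1$, and by Lemma \ref{lem:red} that no $\lambda_j$ lies in $[0,\infty)$. Put
\[
\alpha=\frac1p-1\in(0,1),\qquad\theta_p=\frac\pi{2p}=\frac{(1+\alpha)\pi}2<\pi .
\]
Replacing $re^{i\theta}$ by $re^{i\min(|\theta|,\theta_p)}$ preserves $u_p$ and does not increase the distance to any $t\ge0$. By Lemma \ref{lem:move} we may therefore assume $0<\arg\lambda_j\le\theta_p$ for all $j$. Using principal powers, let $W=-iB^p$. The spectrum of $W$ lies in the open right half-plane, and
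\begin{equation}\label{eq:W}
\Re\tr W=\sum_ju_p(\lambda_j),\qquad W=e^{-i\theta_p}(A+K)W^{-\alpha}.
\end{equation}

\emph{Step 1: an energy identity.} Let $d\nu=\pi^{-1}\sin(\pi\alpha)\,t^{-\alpha}dt$ on $(0,\infty)$. For $w\notin(-\infty,0]$ we have $w^{-\alpha}=\int(w+t)^{-1}d\nu$. Applying this to $iw$ gives $e^{-i\theta_p}w^{-\alpha}=-\int(w-it)^{-1}d\nu$ for $\Re w>0$. Write $e^{-i\theta_p}K=V|K|$ with $V$ unitary, and for $x\in\mc^n$ put
\[
y_x(t)=A^{1/2}(W-it)^{-1}x,\qquad z_x(t)=|K|^{1/2}(W+t)^{-1}x .
\]
Both functions are $O((1+t)^{-1})$, so all integrals below converge absolutely. By (\ref{eq:W}) and the definitions,
\begin{gather*}
Wx=\int\big(-A^{1/2}y_x+V|K|^{1/2}z_x\big)\,d\nu,\\
y_{Wx}(t)=A^{1/2}x+it\,y_x(t),\qquad z_{Wx}(t)=|K|^{1/2}x-t\,z_x(t).
\end{gather*}
Consider the injective linear map
\[
\iota:\mc^n\to\mc^n\oplus L^2(\nu;\mc^n)\oplus L^2(\nu;\mc^n),\qquad\iota x=(x,y_x,z_x).
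\]
In $\Re\langle\iota Wx,\iota x\rangle$ the terms containing $y_x$ drop out, and there remains
\begin{equation}\label{eq:energy}
\Re\langle\iota Wx,\iota x\rangle=\int\big(2\Re\langle Cx,z_x(t)\rangle-t\|z_x(t)\|^2\big)\,d\nu,
\end{equation}
where $C=\frac12|K|^{1/2}(I+V^*)$.

\emph{Step 2: a scalar estimate.} For $c>0$ put $\omega=c^{2p}$, $h_c(t)=c/(\omega+t)$ and $m_c=\int h_c^2\,d\nu$. Then $\int(\omega+t)h_c^2\,d\nu=c^2\omega^{-\alpha}=\omega$, so $\int th_c^2\,d\nu=\omega(1-m_c)$. Let $\xi\in\mc$, let $f(t)=O((1+t)^{-1})$ be continuous, and put $\eta=\int fh_c\,d\nu$. Adding $t|f-\xi h_c|^2\ge0$ to the integrand and using $c-th_c=\omega h_c$, we find
\begin{align}
\int\big(2c\Re(\bar\xi f)-t|f|^2\big)\,d\nu&\le2\omega\Re(\bar\xi\eta)+\omega(1-m_c)|\xi|^2\nonumber\\
&=\omega\big(2\Re(\bar\xi(\xi+\eta))-(1+m_c)|\xi|^2\big)\nonumber\\
&\le c^{2p}\,\frac{|\xi+\eta|^2}{1+m_c}.\label{eq:scalar}
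\end{align}

\emph{Step 3: taking the trace.} Let $C=\sum_lc_l\langle\cdot,\phi_l\rangle\psi_l$, with $c_l>0$, be a singular value decomposition. Note that $c_l\le\mu_l(K)^{1/2}$. The vectors
\[
E_l=(1+m_{c_l})^{-1/2}(\phi_l,\,0,\,h_{c_l}\psi_l)
\]
have norm one. In (\ref{eq:energy}) we use $\|z_x\|^2\ge\sum_l|\langle z_x,\psi_l\rangle|^2$, and then apply (\ref{eq:scalar}) with $\xi=\langle x,\phi_l\rangle$ and $f=\langle z_x,\psi_l\rangle$. This gives
\[
\Re\langle\iota Wx,\iota x\rangle\le\sum_lc_l^{2p}|\langle\iota x,E_l\rangle|^2 .
\]
Choose a basis $\{x_j\}$ of $\mc^n$ for which the $\iota x_j$ are orthonormal. By Bessel's inequality,
\[
\Re\tr W=\sum_j\Re\langle\iota Wx_j,\iota x_j\rangle\le\sum_lc_l^{2p}\le\|K\|_p^p .
\]
In view of (\ref{eq:W}), the lemma is proved.
\end{proof}

\section{Sharp estimates for bounded operators}\label{sec:bounded}

In this section $A$ is selfadjoint with $\sigma(A)\subset[a,b]$, and $B=A+K$ with $K$ compact. The sharpness of the results is shown in Proposition \ref{prop:sharp} below.

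\begin{thm}\label{thm:green}
We have
\[
\sum_{\lambda\in\sd(B)}g(\lambda)\le2\sum_n\arsinh\sqrt{\frac{2\mu_n(K)}{b-a}} .
\]
\end{thm}

\begin{proof}
The increasing affine map of $[a,b]$ onto $[-1,1]$ multiplies $K$ by $2/(b-a)$. Now apply Lemma \ref{lem:red} and (\ref{eq:g1}).
\end{proof}

To pass to Schatten norms, put $\gamma_p=\max(1,2p)$ and
\[
C_p=\begin{cases}\sup_{t>0}2t^{-p}\arsinh\sqrt t,&0<p<\frac12,\\2,&\frac12\le p\le1,\\2^p,&p>1.\end{cases}
\]
For $p<\frac12$, integrating $(1+x^2)^{-1/2}\le x^{2p-1}$ shows that $C_p\le1/p$.

\begin{thm}\label{thm:power}
For every $p>0$,
\begin{equation}\label{eq:power}
\sum_{\lambda\in\sd(B)}g(\lambda)^{\gamma_p}\le C_p\Big(\frac2{b-a}\Big)^p\|K\|_p^p .
\end{equation}
Consequently, (\ref{eq:DHK}) holds for all $\gamma\ge\max(1,2p)$, with $C=C_p(2/(b-a))^p$.
\end{thm}

\begin{proof}
For $p<\frac12$ use Theorem \ref{thm:green}. For $p\ge\frac12$ we reduce to matrices and to $[-1,1]$ as before. By (\ref{eq:g2}) and (b), the sum is at most $\big\||K|+|K^*|\big\|_p^p$. This is at most $C_p\|K\|_p^p$, by (\ref{eq:tri}) if $p\le1$ and by the triangle inequality if $p>1$. The last claim follows from (\ref{eq:geo1}), because $(\tanh g)^\gamma\le g^{\gamma_p}$.
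\end{proof}

\begin{rem}
For $p\ge1$, inequality (\ref{eq:power}) also follows from (\ref{eq:H}), since $g^2\le2\cosh g-2\le4d/(b-a)$. The new range is $p<1$.
\end{rem}

For $\frac12<p<1$ the weight $g^{2p}$ has the correct order on the real axis near $a$ and $b$, but it is too small near the interior of $[a,b]$. The next theorem has the correct order in both regions.

\begin{thm}\label{thm:w}
For $\frac12\le p\le1$,
\[
\sum_{\lambda\in\sd(B)}w_p(\lambda)\le2^{1-p}\|K\|_p^p .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:red} we may consider matrices. Choose an orthonormal basis in which $B$ is upper triangular and the eigenvalues with $w_p(\lambda)=u_p(\lambda-a)$ come first. Let $B_i=A_i+K_i$, $i=1,2$, be the diagonal blocks belonging to these and to the remaining eigenvalues. We have $A_1-a\ge0$ and $b-A_2\ge0$. Applying Lemma \ref{lem:half} to $B_1-a$ and to $b-B_2$, we obtain
\[
\sum w_p(\lambda)\le\|K_1\|_p^p+\|K_2\|_p^p=\big\|\tfrac12(K+SKS)\big\|_p^p,\qquad S=I\oplus(-I).
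\]
By (\ref{eq:tri}), the right-hand side is at most $2^{1-p}\|K\|_p^p$.
\end{proof}

\section{Estimates for unbounded operators}\label{sec:unbounded}

Let $H_0\ge0$ be selfadjoint. We first consider additive perturbations.

\begin{thm}\label{thm:halfline}
Let $\frac12\le p\le1$ and $K\in\Sp$. Then
\[
\sum_{\lambda\in\sd(H_0+K)}u_p(\lambda)\le\|K\|_p^p ,
\]
and the constant $1$ is optimal.
\end{thm}

\begin{proof}
Combine Lemmas \ref{lem:red} and \ref{lem:half}. Equality holds if $H_0=0$ and $K\le0$.
\end{proof}

Resolvent differences are treated by the reduction to the bounded case used in \cite{DHK}. The following result improves \cite[Theorem 5]{DHK}.

\begin{thm}
Let $H$ be closed, let $s<0$ lie in its resolvent set, and suppose that $R_s=(s-H)^{-1}-(s-H_0)^{-1}\in\Sp$, $p>0$. Then for $\gamma\ge\max(1,2p)$,
\[
\sum_{\lambda\in\sd(H)\setminus[0,\infty)}\frac{\dist(\lambda,[0,\infty))^\gamma}{|\lambda|^{\gamma/2}(|s|+|\lambda|)^\gamma}\le2^pC_p|s|^{p-\gamma/2}\|R_s\|_p^p .
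\]
\end{thm}

\begin{proof}
Apply (\ref{eq:power}) to $A=(s-H_0)^{-1}$ and $B=(s-H)^{-1}$, with $[a,b]=[1/s,0]$. Each $\lambda$ in the sum gives an eigenvalue $\mu=(s-\lambda)^{-1}$ of $B$ of the same multiplicity, and $\cosh g(\mu)=(|s|+|\lambda|)/|\lambda-s|$. Hence
\[
\tanh g(\mu)=\frac{2|s|^{1/2}|\Im\sqrt\lambda|}{|s|+|\lambda|}\ge\frac{|s|^{1/2}\dist(\lambda,[0,\infty))}{|\lambda|^{1/2}(|s|+|\lambda|)} .
\]
It remains to use $(\tanh g)^\gamma\le g^{\gamma_p}$.
\end{proof}

\section{A converse}\label{sec:converse}

Recall the weight $\Phi_p$ from (\ref{eq:Phi}).

\begin{thm}\label{thm:char}
Let $A$ be any selfadjoint operator with $\sigma(A)=[a,b]$, and let $p>0$. For a finite or infinite sequence $\{\lambda_n\}\subset\mc\setminus[a,b]$ the following are equivalent.
\begin{itemize}
\item[(i)] There is $K\in\Sp$ such that $\{\lambda_n\}$ enumerates $\sd(A+K)$ according to algebraic multiplicity.
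\item[(ii)] $\sum_n\Phi_p(\lambda_n)<\infty$.
\end{itemize}
\end{thm}

Let $\Delta$ be a compact interval of length $|\Delta|>0$. A \emph{model over $\Delta$} for a sequence in $\mc\setminus\Delta$ is a pair $(D,M)$ with the following properties: $D$ is diagonal in some orthonormal basis, with entries in $\Delta$; $M$ is compact; and the sequence enumerates the eigenvalues of $D+M$ outside $\Delta$. A direct sum of models is a model for the union of the sequences, provided that the direct sum of the operators $M$ is compact. As in \cite[Section 6]{DHK}, the construction starts from a Blaschke product. Here we also need to control the norm of the perturbation.

\begin{lemma}\label{lem:finite}
Let $\lambda_1,\dots,\lambda_n\notin\Delta$ and $G=\sum_jg_\Delta(\lambda_j)$. These points have a finite-dimensional model over $\Delta$ in which $M$ has rank one and $\|M\|\le\frac12|\Delta|\sinh2G$.
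\end{lemma}

\begin{proof}
We may take $\Delta=[-1,1]$. Write $\lambda=\frac12(z+z^{-1})$, let $z_j$ be the point of the open unit disk corresponding to $\lambda_j$, and put
\[
\beta(z)=\prod_{j=1}^n\frac{(z-z_j)(z-\bar z_j)}{(1-\bar z_jz)(1-z_jz)},\qquad F(\lambda)=\frac{2\cosh(2G)\,\beta(z)}{1+\beta(z)^2}.
\]
We have $\beta(1/z)=1/\beta(z)$, $\beta(0)=e^{-2G}$ and $\beta(\pm1)=1$. Therefore $F$ is a rational function of $\lambda$ with $F(\infty)=1$, and its zeros are $\lambda_1,\bar\lambda_1,\dots,\lambda_n,\bar\lambda_n$.

On the unit circle, $z\beta'(z)/\beta(z)=|\beta'(z)|>0$. The equation $\beta=i$ thus has $2n$ simple solutions $\zeta_l\ne\pm1$, all on the circle, and the solutions of $\beta=-i$ are the points $1/\zeta_l$. So the poles of $F$ are the $2n$ distinct points $t_l=\Re\zeta_l\in(-1,1)$. They are simple, with residues of modulus $\cosh(2G)|\Im\zeta_l|/|\beta'(\zeta_l)|$. The residue theorem for $i/(z(\beta(z)-i))$ gives
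\[
\sum_l\frac1{|\beta'(\zeta_l)|}=\frac i{e^{2G}-i}-\frac i{e^{-2G}-i}=\tanh2G ,
\]
which is the usual formula for the mass of a Clark measure.

Let $\tau_j$ be the point of $\Delta$ nearest to $\bar\lambda_j$. Since $|t-\tau_j|\le|t-\bar\lambda_j|$ for $t\in\Delta$, we obtain
\[
F_1(\lambda):=F(\lambda)\prod_{j=1}^n\frac{\lambda-\tau_j}{\lambda-\bar\lambda_j}=1+\sum_l\frac{c_l}{t_l-\lambda},\qquad\sum_l|c_l|\le\sinh2G .
\]
The zeros of $F_1$ outside $\Delta$ are exactly $\lambda_1,\dots,\lambda_n$. Let $D=\operatorname{diag}(t_l)$ and $M=\langle\cdot,y\rangle x$, where $x_l\bar y_l=c_l$ and $|x_l|=|y_l|$. Then $\|M\|=\sum_l|c_l|$ and $\det(D+M-\lambda)=F_1(\lambda)\det(D-\lambda)$.
\end{proof}

\begin{lemma}\label{lem:infinite}
Let $p,c>0$, and let $\{\lambda_n\}\subset\mc\setminus\Delta$ satisfy $g_\Delta(\lambda_n)\le c$ and $G=\sum_ng_\Delta(\lambda_n)<\infty$. Then $\{\lambda_n\}$ has a model over $\Delta$ with
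\[
\|M\|_p^p\le C(p,c)\,|\Delta|^p(1+G).
\]
\end{lemma}

\begin{proof}
Choose $n_0<n_1<\dots$ such that $\sum_{n>n_l}g_\Delta(\lambda_n)\le2^{-l}$, and form the groups of terms with $n_l<n\le n_{l+1}$. Divide the terms with $n\le n_0$ into consecutive groups, closing a group as soon as its sum of values $g_\Delta(\lambda_n)$ reaches $1$. This produces at most $G+1$ further groups, each with sum at most $1+c$. Apply Lemma \ref{lem:finite} to every nonempty group and take the direct sum. Then
\[
\|M\|_p^p\le|\Delta|^p\Big((G+1)\sinh^p(2+2c)+\sum_{l\ge0}\sinh^p(2^{1-l})\Big).\qedhere
\]
\end{proof}

An argument of Weyl--von Neumann type transfers a model to the given operator.

\begin{lemma}\label{lem:transfer}
Let $A$ be selfadjoint with $\sigma(A)=[a,b]$, and let $(D,M)$ be a model over $[a,b]$ for $\{\lambda_n\}$, with $M\in\Sp$. For every $\eps>0$ there is $K$ with $\|K\|_p\le\|M\|_p+\eps$ such that $\{\lambda_n\}$ enumerates $\sd(A+K)$.
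\end{lemma}

\begin{proof}
Let $t_l$ be the entries of $D$, and let $\eps_l>0$. The spectral subspaces of $A$ for the intervals $(t_l-\eps_l,t_l+\eps_l)$ are infinite-dimensional. So we can choose, inductively, orthonormal vectors $e_l$ with $\|(A-t_l)e_l\|\le\eps_l$. Let $P$ be the orthogonal projection onto their closed span. We let $D$ and $M$ act on this span, with $De_l=t_le_l$, and extend them by zero. Put
\[
Z=AP-D=\sum_l\langle\cdot,e_l\rangle(A-t_l)e_l .
\]
With $q=\min(p,1)$ we have $\|Z\|_p^q\le\sum_l\eps_l^q$, which can be made arbitrarily small. Moreover, $A=P^\perp AP^\perp+D+Z+Z^*P^\perp$. For $K=M-Z-Z^*P^\perp$, the operator $A+K$ is thus the direct sum of $D+M$ and a compression of $A$, and the latter has its spectrum in $[a,b]$. Since the essential spectrum of $A+K$ is $[a,b]$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
That (i) implies (ii) follows from Theorem \ref{thm:power} if $p\le\frac12$, from Theorem \ref{thm:w} and (\ref{eq:geo2}) if $\frac12<p<1$, and from (\ref{eq:H}) if $p\ge1$.

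Assume (ii). The sequence is bounded, because $\Phi_p$ tends to infinity at infinity. By Lemma \ref{lem:transfer} it suffices to find a model over $[a,b]$ with $M\in\Sp$. For $p\le\frac12$, Lemma \ref{lem:infinite} provides one. For $p\ge1$ take $D=\operatorname{diag}(\tau_n)$ and $M=\operatorname{diag}(\lambda_n-\tau_n)$, where $\tau_n$ is the point of $[a,b]$ nearest to $\lambda_n$.

Now let $\frac12<p<1$ and, without loss of generality, $[a,b]=[0,1]$. Splitting the sequence in two and using the symmetry $\lambda\mapsto1-\lambda$, we may assume $\Re\lambda_n\le\frac12$ for all $n$. Let $\Lambda_0$ consist of the terms with $|\lambda|>\frac14$, and $\Lambda_m$, $m\ge1$, of those with $2^{-m-2}<|\lambda|\le2^{-m-1}$. Put $\Delta_m=[0,2^{-m}]$ and $g_m=g_{\Delta_m}$. For $\lambda\in\Lambda_m$ we have $\Re\lambda\le2^{-m-1}$, and so
\[
\dist(\lambda,\Delta_m)=d(\lambda),\qquad|\lambda-2^{-m}|\ge|\lambda|=d_0(\lambda).
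\]
Also $\cosh g_m(\lambda)\le1+2^{m+1}|\lambda|$, so that $g_m\le c$ on $\Lambda_m$ with $c$ independent of $m$. The lower bound in (\ref{eq:geo1}), applied to $\Delta_m$, gives $g_m(\lambda)\le c'd(\lambda)/|\lambda|$ with $c'=c/\tanh(c/2)$. Since $2^{-m}<4|\lambda|$ on $\Lambda_m$, the sums $G_m=\sum_{\lambda\in\Lambda_m}g_m(\lambda)$ satisfy
\[
\sum_m2^{-mp}G_m\le4^pc'\sum_n\Phi_p(\lambda_n)<\infty .
\]
Lemma \ref{lem:infinite} gives a model for $\Lambda_m$ over $\Delta_m$, which is also a model over $[0,1]$. For the direct sum of these models,
\[
\|M\|_p^p\le C(p,c)\sum_m2^{-mp}(1+G_m)<\infty .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sharp}
Fix any selfadjoint $A$ with $\sigma(A)=[a,b]$, and let $p>0$.
\begin{itemize}
\item[(i)] If $0<\gamma<\max(1,2p)$, the sum in (\ref{eq:DHK}) diverges for some $B$ with $B-A\in\Sp$.
\item[(ii)] For this $A$, the constant $C_p$ in (\ref{eq:power}) cannot be lowered. If $\frac12\le p\le1$, the same holds for the constant $2^{1-p}$ in Theorem \ref{thm:w}.
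\end{itemize}
Furthermore, for every prescribed sequence of singular values of $K$ there is a pair $A,K$ with $\sigma(A)=[a,b]$ which gives equality in Theorem \ref{thm:green}.
\end{prop}

\begin{proof}
Take $[a,b]=[-1,1]$. For (i), let $\lambda_n=in^{-1/\gamma}$ if $\gamma<1$, and $\lambda_n=1+n^{-2/\gamma}$ if $1\le\gamma<2p$. In both cases $\sum\Phi_p(\lambda_n)<\infty$, while the terms in (\ref{eq:DHK}) are comparable to $1/n$. Now apply Theorem \ref{thm:char}.

For (ii), Lemma \ref{lem:transfer} shows that it suffices to consider models. For $t>0$ let
\[
D=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad M=\begin{pmatrix}0&t\\0&0\end{pmatrix}.
\]
Then $\|M\|_p=t$, and $D+M$ has the eigenvalues $\pm\sqrt{1+t}$. At both of them $g=\arsinh\sqrt t$ and $w_p=(\sqrt{1+t}-1)^p$. Taking the supremum over $t$ settles the case $p<\frac12$, and letting $t\to0$ settles both claims for $\frac12\le p\le1$. For $p>1$ use the scalars $D=1$, $M=t$, and note that $g(1+t)^2/t\to2$ as $t\to0$.

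For the last assertion, take the direct sum of the above $2\times2$ pairs, with $t$ running through the prescribed nonzero singular values, and add an unperturbed selfadjoint summand with spectrum $[-1,1]$.
\end{proof}

\begin{rem}
In \cite[Theorem 3]{DHK} the weight is a power of $1-e^{-g}$. We have $1-e^{-g}\le g$, and $g\to0$ in the examples used for $p\ge\frac12$. So for these $p$ the constant $C_p$ is also optimal for the weight $(1-e^{-g})^{2p}$. We do not claim that it is optimal for the smaller weight in (\ref{eq:DHK}).
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:geo}]
Denote the middle term of (\ref{eq:geo1}) by $\delta$. By scaling and symmetry we may assume $[a,b]=[-1,1]$ and $\lambda=\cosh(g+i\vartheta)$, with $g>0$ and $0\le\vartheta\le\frac\pi2$. Put $C=\cosh g$ and $S=\sinh g$. Then
\[
\Re\lambda=C\cos\vartheta,\qquad\Im\lambda=S\sin\vartheta,\qquad|\lambda\mp1|=C\mp\cos\vartheta .
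\]
If $C\cos\vartheta\le1$, then $d(\lambda)=S\sin\vartheta$ and $S/C\le\sin\vartheta\le1$. Hence
\[
\delta^{-2}=\frac1{S^2}+\frac1{\sin^2\vartheta}\in\Big[\frac{C^2}{S^2},\frac{C^2+1}{S^2}\Big].
\]
If $C\cos\vartheta\ge1$, then $d(\lambda)=|\lambda-1|$ and
\[
\delta^{-2}=\frac{C+\cos\vartheta}{C-\cos\vartheta}\in\Big[\frac{C^2+1}{S^2},\frac{(C+1)^2}{S^2}\Big].
\]
Since $\tanh(g/2)=S/(C+1)$, this proves (\ref{eq:geo1}).

For $\frac12\le p\le1$ and $0\le\theta\le\pi$, monotonicity and concavity of the sine on $[0,\frac\pi2]$ give
\[
p\sin\min(\theta,\tfrac\pi2)\le\sin\min(p\theta,\tfrac\pi2)\le\sin\min(\theta,\tfrac\pi2).
\]
That is, $p\,u_1(z)|z|^{p-1}\le u_p(z)\le u_1(z)|z|^{p-1}$. For both $z=\lambda-a$ and $z=b-\lambda$ we have $u_1(z)\le d(\lambda)$ and $|z|\ge d_0(\lambda)$. Both are equalities for the choice of $z$ corresponding to the endpoint nearer to $\lambda$. This proves (\ref{eq:geo2}).
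\end{proof}

\end{document}
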